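\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\LL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Iterates and orbits of tame rational functions]{Iterates and orbits of tame rational functions: Short proofs of two theorems of Pakovich}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational function $A$ of degree at least two is tame if every component of the curve $A(x)-A(y)=0$ other than the diagonal has genus at least two. Pakovich proved that all decompositions of iterates of a tame function come from a single iterate, whose index depends only on the degree, and that two tame functions whose orbits meet infinitely often have a common iterate. We give short proofs of both theorems. Apart from the theorem of Faltings, which is needed for the second one, they use only textbook facts about Riemann surfaces. We also obtain an explicit bound in the first theorem, and show that in the second it is enough for one of the functions to be tame.
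\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be complex rational functions of degree at least two, and let $O_A(z)=\{A^{\circ k}(z):k\geq 0\}$ be the orbit of $z\in\CP$ under $A$. If $A^{\circ k}=B^{\circ l}$ for some $k,l\geq 1$, then $O_A(z)\cap O_B(z)$ is infinite whenever $O_A(z)$ is. The problem of orbit intersections asks for the converse: {\it if $O_A(z_1)\cap O_B(z_2)$ is infinite for some $z_1,z_2$, must $A$ and $B$ have a common iterate?}

For polynomials, Ghioca, Tucker, and Zieve \cite{gtz}, \cite{gtz2} showed that the answer is yes. Their solution is tied to a second problem, that of describing the decompositions $A^{\circ d}=X\circ Y$ with $X,Y\in\C(z)$. Such a decomposition is said to be {\it induced} by a decomposition $A^{\circ N}=X'\circ Y'$ if
$$X=A^{\circ k_1}\circ X',\qquad Y=Y'\circ A^{\circ k_2}$$
for some $k_1,k_2\geq 0$. By a theorem of M\"uller and Zieve \cite{mz}, if $A$ is a polynomial conjugate neither to a power nor to $\pm T_n$, where $T_n$ is the Chebyshev polynomial, then one value of $N$ serves for all $d\geq N$.

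Pakovich \cite{tame} carried both results over to a large class of rational functions. He calls $A$ {\it tame} if the diagonal is the only irreducible component of the curve $A(x)-A(y)=0$ whose genus is at most one. A generic function of degree at least four has this property. The purpose of this paper is to give simpler proofs of the two main theorems of \cite{tame}, which we state in a slightly stronger form.

\begin{theorem}\label{dec}
Let $A$ be a tame rational function of degree $n$, and set
$$M=n(n-1),\qquad N=M^2\,(M!)^{6n}.$$
Then for $d\geq N$ each decomposition of $A^{\circ d}$ is induced by a decomposition of $A^{\circ N}$.
\end{theorem}

\begin{theorem}\label{orb}
Let $A$ be a tame rational function, and $B$ any rational function of degree at least two. If $O_A(z_1)\cap O_B(z_2)$ is infinite for some $z_1,z_2\in\CP$, then $A$ and $B$ have a common iterate.
\end{theorem}

In \cite{tame}, no value of $N=N(n)$ is given, and $B$ is required to be tame too. Our starting point, as in that paper, is an estimate for genera.

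\begin{theorem}\label{gen}
Let $A$ be a tame rational function of degree $n$, and $B$ a non-constant rational function. If an irreducible component of the curve $A(x)-B(y)=0$ has genus $g$, then either
\begin{equation}\label{bound}
\deg B\leq n(n-1)\max\{1,g\},
\end{equation}
or this component is the graph $x=S(y)$ of a rational function $S$ with $B=A\circ S$.
\end{theorem}

Inequality \eqref{bound} sharpens the inequality $g\geq \deg B/(84\,n!)-n+2$ of \cite{tame}.

The proofs in \cite{tame} rest on four earlier results on functional decompositions. The estimate for genera is derived from Fried's theorem on reducible curves $A(x)-B(y)=0$ \cite{fried} and from a bound for irreducible fiber products, obtained in \cite{aol} by means of orbifolds. The theorem on decompositions needs in addition a theorem of \cite{inv} on compositional left factors of iterates. The theorem on orbits is then deduced from the theorem on decompositions, with the help of a result of \cite{fin} on symmetry groups of rational functions. None of these four results is used below, and orbifolds and Galois closures do not appear. Theorem \ref{gen} follows from the Riemann--Hurwitz formula on one auxiliary curve. Theorem \ref{dec} comes down to the fact that an equation of degree $m$ has at most $m$ roots in the field $\C(z)$. Theorem \ref{orb} is proved independently of Theorem \ref{dec}, by keeping track of three critical values.

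Several ideas are taken from earlier work. The plan of combining the theorem of Faltings with an estimate for genera, in order to split off copies of $A$ on the left, is that of \cite{tame}, and the final appeal to the pigeonhole principle follows \cite{gtz2} and \cite{tame}. Pakovich returned to the estimate for genera in \cite{low}, where components of $A(x)-B(y)=0$ are compared with fiber products of several copies of $A$. Our proof of Theorem \ref{gen} is a variant of that idea in which two copies suffice. The functions called admissible below are the subject of \cite{aol}. Lemma \ref{crit} is an elementary counterpart of a statement about orbifolds (\cite{lat}, Lemma 6.6), and finiteness results of the kind given in Corollary \ref{list} go back to \cite{aol} and \cite{inv}.

The paper has three further sections. The second recalls the properties of fiber products that we need and draws two consequences of tameness. The third contains the proof of Theorem \ref{gen} and a description of admissible functions. In the fourth, we prove Theorem \ref{dec} and Theorem \ref{orb}.

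\section{Fiber products and tameness}

From now on, Riemann surfaces are compact and connected, and holomorphic maps and rational functions are non-constant. In particular, they are surjective, and so can be cancelled on the right. The genus of a curve is that of its desingularization. We write $c(F)$ for the set of critical values of a rational function $F$. By the chain rule,
\begin{equation}\label{chain}
c(F\circ G)=c(F)\cup F(c(G)).
\end{equation}
For a holomorphic map $f:R\to S$, the Riemann--Hurwitz formula reads
\begin{equation}\label{rh}
2g(R)-2=(2g(S)-2)\deg f+\rho(f),\qquad \rho(f)=\sum_{z\in R}(\deg_z f-1).
\end{equation}
It shows that $g(S)\leq g(R)$, and that $\deg f\leq g(R)-1$ if $g(S)\geq 2$.

Let $f:C_1\to C$ and $h:C_2\to C$ be holomorphic maps. By a {\it component of the fiber product} of $f$ and $h$ we mean a triple $(E,p,q)$, where $E$ is the desingularization of an irreducible component of the curve $f(x)=h(y)$ in $C_1\times C_2$, and $p:E\to C_1$, $q:E\to C_2$ are the projections. Thus $f\circ p=h\circ q$, and the map $(p,q)$ is injective outside a finite set. Any pair of holomorphic maps $p',q'$ on a Riemann surface $R$ with $f\circ p'=h\circ q'$ has the form
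$$p'=p\circ\varphi,\qquad q'=q\circ\varphi$$
for some component $(E,p,q)$ and some holomorphic map $\varphi:R\to E$. Hence the curve $f(x)=h(y)$ has a component of genus at most one exactly when the equation $f\circ p'=h\circ q'$ can be solved on a surface of genus at most one.

\begin{lemma}\label{loc}
Let $(E,p,q)$ be a component of the fiber product of $f$ and $h$. Then for every $z\in E$ we have $\deg_z q\leq\deg_{p(z)}f$ and $\deg_z p\leq \deg_{q(z)}h$.
\end{lemma}

\begin{proof}
A generic point $y$ near $q(z)$ has $\deg_z q$ preimages under $q$ near $z$. Since $(p,q)$ is injective outside a finite set, $p$ sends them to distinct points of $f^{-1}\{h(y)\}$ near $p(z)$. This gives the first inequality, and the second is symmetric to it.
\end{proof}

\begin{lemma}\label{canc}
Let $A$ be a tame rational function.
\begin{enumerate}
\item[1)] If $p,q:R\to\CP$ are holomorphic maps, $g(R)\leq 1$, and $A\circ p=A\circ q$, then $p=q$.
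\item[2)] The set $c(A)$ contains at least three points.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $(p,q)$ is a component of $A(x)-A(y)=0$ of genus at most one, so it is the diagonal. This proves 1). If $c(A)$ had at most two points, the fundamental group of its complement would be cyclic, and $A$ would be a Galois covering. Then $A\circ\sigma=A$ for some non-identity M\"obius transformation $\sigma$, contrary to 1).
\end{proof}

\section{Genera of components and admissible functions}

\subsection{Proof of Theorem \ref{gen}}
Let $(E,X,Y)$ be the given component, so that $A\circ X=B\circ Y$ and $g(E)=g$. Set $k=\deg Y$. If $k=1$, then the component is the graph of $S=X\circ Y^{-1}$, and $B=A\circ S$.

Suppose that $k\geq 2$. Then the fiber product of $Y$ with itself has a component $(W,u,v)$ with $u\neq v$. Since $Y\circ u=Y\circ v$, the maps $u,v:W\to E$ have the same degree $r$. We estimate $g(W)$ from above and from below.

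By Lemma \ref{loc}, and because the fibers of $v$ have at most $r$ points,
$$\rho(u)\leq\sum_{w\in W}(\deg_{v(w)}Y-1)\leq r\rho(Y)=r(2g-2+2k).$$
Formula \eqref{rh} for $u$ therefore gives
\begin{equation}\label{up}
g(W)-1\leq r(2g-2+k).
\end{equation}

Next, we have
$$A\circ X\circ u=B\circ Y\circ u=B\circ Y\circ v=A\circ X\circ v.$$
Moreover, $X\circ u\neq X\circ v$, since otherwise $(X,Y)\circ u=(X,Y)\circ v$, which forces $u=v$. Hence $X\circ u=p\circ\varphi$ for a non-diagonal component $(D,p,q)$ of the fiber product of $A$ with itself and a holomorphic map $\varphi:W\to D$. Here $\deg p\leq n-1$, as the equation $A(y)=A(x)$ has at most $n-1$ solutions $y\neq x$. Also $g(D)\geq 2$ by tameness, so that $\deg\varphi\leq g(W)-1$. Thus
\begin{equation}\label{down}
r\deg X\leq (n-1)(g(W)-1).
\end{equation}

By \eqref{up} and \eqref{down}, $\deg X\leq (n-1)(2g-2+k)$. Since $k\geq 2$, we conclude that
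$$\deg B=\frac{n\deg X}{k}\leq n(n-1)\left(1+\frac{2(g-1)}{k}\right)\leq n(n-1)\max\{1,g\}.\eqno{\Box}$$

\subsection{Admissible functions}
A component of small genus also restricts the position of critical values.

\begin{lemma}\label{crit}
Let $F$ and $U$ be rational functions such that the curve $F(x)-U(y)=0$ has a component of genus at most one. If $\deg F>2\deg U$, then $c(U)\subseteq c(F)$.
\end{lemma}

\begin{proof}
Let $(E,p,q)$ be such a component, and suppose that $U$ has a critical point $w$ with $U(w)\notin c(F)$. For each $z\in q^{-1}\{w\}$ we have $F(p(z))=U(w)$, whence $\deg_{p(z)}F=1$. It follows from Lemma \ref{loc} that $\deg_zq=1$, and from $F\circ p=U\circ q$ that $\deg_zp=\deg_wU\geq 2$. So $q^{-1}\{w\}$ consists of $\deg q$ distinct critical points of $p$, and \eqref{rh} yields
$$\deg q\leq\rho(p)\leq 2\deg p.$$
Since $\deg F\deg p=\deg U\deg q$, this contradicts $\deg F>2\deg U$.
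\end{proof}

For the rest of the paper, $A$ is a fixed tame function of degree $n$, and $M=n(n-1)$. We call a rational function $U$ {\it admissible} if for every $d\geq 1$ the curve $A^{\circ d}(x)-U(y)=0$ has a component of genus at most one. For example, if $A^{\circ s}=X\circ Y$, then $X$ is admissible, because $A^{\circ d}\circ A^{\circ s}=X\circ (Y\circ A^{\circ d})$.

\begin{corollary}\label{split}
If $A^{\circ l}\circ U$ is admissible, then so is $U$. Furthermore, every admissible function has the form $A^{\circ l}\circ U$, where $l\geq 0$ and $U$ is admissible of degree at most $M$.
\end{corollary}

\begin{proof}
By Lemma \ref{canc}, an equality $A^{\circ (l+d)}\circ p=A^{\circ l}\circ U\circ q$ on a surface of genus at most one implies that $A^{\circ d}\circ p=U\circ q$. This proves the first claim. By Theorem \ref{gen}, an admissible function of degree greater than $M$ has the form $A\circ S$. As $S$ is again admissible, the second claim follows by induction on the degree.
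\end{proof}

\begin{corollary}\label{list}
There is a set $\LL$ of at most $M(M!)^{6n}$ rational functions, each of degree at most $M$, such that every admissible function of degree at most $M$ equals $L\circ\mu$ for some $L\in\LL$ and some M\"obius transformation $\mu$.
\end{corollary}

\begin{proof}
Since $n^3>2M$, Lemma \ref{crit} shows that the critical values of such a function lie in $c(A^{\circ 3})$. By \eqref{chain}, this set has at most $3(2n-2)<6n$ points. Up to the change $U\to U\circ\mu$, a function $U$ of degree $j\leq M$ unramified outside this set is determined by its monodromy, which is given by fewer than $6n$ permutations of $j$ symbols.
\end{proof}

\section{Proofs of Theorem \ref{dec} and Theorem \ref{orb}}

\begin{proof}[Proof of Theorem \ref{dec}]
Let $A^{\circ d}=X\circ Y$ with $d\geq N$. By Corollary \ref{split}, $X=A^{\circ l}\circ X'$ with $\deg X'\leq M$. Write $Y=Y'\circ A^{\circ k}$ with $k\geq 0$ as large as possible, so that $Y'\notin\C(A)$. The number $e=d-l-k$ is non-negative by comparison of degrees. Cancelling $A^{\circ k}$ on the right and, by Lemma \ref{canc}, $A^{\circ l}$ on the left, we get
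$$A^{\circ e}=X'\circ Y'.$$
It suffices to prove that $e\leq N$. Indeed, we can then write $N-e=a+b$ with $0\leq a\leq l$ and $0\leq b\leq k$, and the given decomposition is induced by
$$A^{\circ N}=(A^{\circ a}\circ X')\circ(Y'\circ A^{\circ b}).$$

For $1\leq j\leq e$, the L\"uroth theorem provides rational functions $X_j$, $Y_j$ such that
$$\C(Y',A^{\circ j})=\C(Y_j),\qquad A^{\circ j}=X_j\circ Y_j.$$
The number $\deg X_j=[\C(Y_j):\C(A^{\circ j})]$ is the degree of $Y'$ over $\C(A^{\circ j})$. It does not exceed $M$, because $Y'$ is a root of the equation $X'(T)=A^{\circ e}$, and $A^{\circ e}\in\C(A^{\circ j})$. Since $X_j$ is admissible, Corollary \ref{list} allows us to choose the generator $Y_j$ so that $X_j\in\LL$.

Now consider the functions
$$R_j=Y_j\circ A^{\circ (e-j)},\qquad 1\leq j\leq e.$$
They are pairwise distinct: if $R_i=R_j$ with $i<j$, then $Y_j=Y_i\circ A^{\circ (j-i)}$, whence $Y'\in\C(Y_j)\subseteq\C(A)$, which is false. On the other hand, $X_j\circ R_j=A^{\circ e}$, so each $R_j$ is a root of one of the equations
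$$L(T)=A^{\circ e},\qquad L\in\LL.$$
Each of these equations has at most $M$ roots in the field $\C(z)$. Therefore $e\leq M|\LL|\leq N$.
\end{proof}

For Theorem \ref{orb} we need the theorem of Faltings in the following form (see \cite{fa}): {\it a geometrically irreducible curve of genus at least two, defined over a finitely generated extension $K$ of $\Q$, has only finitely many $K$-points.}

\begin{proof}[Proof of Theorem \ref{orb}]
We first check that all iterates of $B$ are admissible. Fix $d,i\geq 1$, and choose a finitely generated field $K\subset\C$ over which $A$, $B$, $z_1$, $z_2$, and all components of the curve $A^{\circ d}(x)-B^{\circ i}(y)=0$ are defined. With finitely many exceptions, each point of $O_A(z_1)\cap O_B(z_2)$ can be written as $A^{\circ d}(x)=B^{\circ i}(y)$ with $x\in O_A(z_1)$ and $y\in O_B(z_2)$. So some component of the curve has infinitely many $K$-points, and its genus is at most one.

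By Corollary \ref{split} and Corollary \ref{list}, for every $i\geq 1$ we can now write
\begin{equation}\label{rem}
B^{\circ i}=A^{\circ l_i}\circ L_i\circ\mu_i,
\end{equation}
where $l_i\geq 0$, $L_i\in\LL$, and $\mu_i$ is a M\"obius transformation. We claim that only finitely many different $\mu_i$ occur.

Fix $s$ with $\deg B^{\circ s}>M$, and then $k$ with $n^k>2M\deg B^{\circ s}$. Since $l_s\geq 1$, the set $c(B^{\circ s})$ contains $c(A)$ by \eqref{chain}, and so has at least three points by Lemma \ref{canc}. For every $i$, the equality
$$A^{\circ l_i}\circ(L_i\circ\mu_i\circ B^{\circ s})=B^{\circ (i+s)}$$
and Corollary \ref{split} show that $L_i\circ\mu_i\circ B^{\circ s}$ is admissible. Its degree is less than $n^k/2$, so \eqref{chain} and Lemma \ref{crit} give
$$(L_i\circ\mu_i)\big(c(B^{\circ s})\big)\subseteq c(L_i\circ\mu_i\circ B^{\circ s})\subseteq c(A^{\circ k}).$$
Thus every $\mu_i$ maps $c(B^{\circ s})$ into the finite set $\bigcup_{L\in\LL}L^{-1}\big(c(A^{\circ k})\big)$, which does not depend on $i$. A M\"obius transformation is determined by its values at three points, and the claim follows.

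Consequently, $L_i\circ\mu_i=L_j\circ\mu_j$ for some $i<j$. Comparing degrees in \eqref{rem}, we see that $l_j>l_i$, and then
$$B^{\circ j}=A^{\circ (l_j-l_i)}\circ B^{\circ i}.$$
Cancelling $B^{\circ i}$ on the right, we obtain $B^{\circ (j-i)}=A^{\circ (l_j-l_i)}$.
\end{proof}

\begin{remark}
The orbits were used only to show that the iterates of $B$ are admissible. Hence a tame function $A$ and a function $B$ of degree at least two also have a common iterate whenever every iterate of $B$ is a compositional left factor of an iterate of $A$. For tame $B$, this is the implication $1)\Rightarrow 3)$ in Theorem 1.4 of \cite{tame}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{fa} G. Faltings, {\it Complements to Mordell}, in: G. Faltings, G. W\"ustholz et al., Rational points (Bonn, 1983/1984), Aspects Math. E6, Vieweg, Braunschweig, 1984, 203--227.

\bibitem{fried} M. Fried, {\it The field of definition of function fields and a problem in the reducibility of polynomials in two variables}, Illinois J. Math. 17 (1973), 128--146.

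\bibitem{gtz} D. Ghioca, T. Tucker, M. Zieve, {\it Intersections of polynomial orbits, and a dynamical Mordell--Lang conjecture}, Invent. Math. 171 (2008), 463--483.

\bibitem{gtz2} D. Ghioca, T. Tucker, M. Zieve, {\it Linear relations between polynomial orbits}, Duke Math. J. 161 (2012), 1379--1410.

\bibitem{mz} P. M\"uller, M. Zieve, {\it On Ritt's polynomial decomposition theorems}, arXiv:0807.3578.

\bibitem{aol} F. Pakovich, {\it Algebraic curves $A^{\circ l}(x)-U(y)=0$ and arithmetic of orbits of rational functions}, Mosc. Math. J. 20 (2020), 153--183.

\bibitem{lat} F. Pakovich, {\it On generalized Latt\`es maps}, J. Anal. Math. 142 (2020), 1--39.

\bibitem{fin} F. Pakovich, {\it Finiteness theorems for commuting and semiconjugate rational functions}, Conform. Geom. Dyn. 24 (2020), 202--229.

\bibitem{inv} F. Pakovich, {\it Invariant curves for endomorphisms of $\mathbb P^1\times\mathbb P^1$}, Math. Ann. 385 (2023), 259--307.

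\bibitem{tame} F. Pakovich, {\it Tame rational functions: Decompositions of iterates and orbit intersections}, J. Eur. Math. Soc. 25 (2023), 3953--3978; arXiv:2001.05818.

\bibitem{low} F. Pakovich, {\it Lower bounds for genera of fiber products}, Israel J. Math.; arXiv:2201.08231.

\end{thebibliography}

\end{document}
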